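# Optimal rates of quasi-Monte Carlo and randomised integration for elliptic PDEs with log-normal coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integration of output functionals of the diffusion problem whose coefficient is built from the exponential of a Gaussian series $\sum_j y_j\psi_j$. Following Bachmayr et al., we assume that $\sum_j\rho_j|\psi_j|$ is bounded for some sequence with $(1/\rho_j)\in\ell^q$. For randomly shifted lattice rules with product weights, a dimension-independent root-mean-square rate $\approx1$ was known for $q\le2/3$. We prove this rate for $q\le1$, and for $q\le2$ if the component-by-component construction is randomised. We also show that no equal-weight rule has a rate above $1$. For randomised rules with arbitrary real weights, we determine the optimal order for every $q\in(0,\infty)$: it is $n^{-2/q-1/2}$, with no logarithmic factor. Along the way, the rate for Gauss–Hermite sparse grids is improved from $2/q-1/2$ to $2/q$.

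***Keywords:*** Quasi-Monte Carlo methods, Partial differential equations with random coefficients, Log-normal, Sparse grids, Lower bounds

## 1 Introduction

We consider numerical integration for the diffusion problem
$$-\nabla\cdot(a(x,\boldsymbol y)\nabla u(x,\boldsymbol y))=f(x)\ \text{ in }D,\qquad u=0\ \text{ on }\partial D,\tag{1.1}$$
on a bounded Lipschitz domain $D\subset\mathbb R^d$, with the log-normal coefficient
$$a(x,\boldsymbol y)=a_*(x)+a_0(x)\exp(T(x,\boldsymbol y)),\qquad T(x,\boldsymbol y)=\sum_{j\ge1}y_j\psi_j(x).\tag{1.2}$$
Here the $y_j$ are independent standard normal variables, the $\psi_j$ are real and measurable, and $a_*\ge0$ and $a_0>0$ are continuous on $\overline D$. Let $V=H^1_0(D)$, with norm $\|\nabla v\|_{L^2(D)}$. For $f\in V'$, we understand (1.1) in the weak form
$$\int_D a\,\nabla u\cdot\nabla v\,\mathrm dx=\langle f,v\rangle\qquad\text{for all }v\in V.\tag{1.3}$$

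Given $\mathcal G\in V'$, the task is to approximate $\mathbb E[\mathcal G(u)]$ from $n$ solutions of (1.3), with the series $T$ truncated after $s$ terms. A method has *rate* $r$ if its root-mean-square error is $O(n^{-r})$ uniformly in $s$. We work under the condition of Bachmayr et al. [1], which takes account of the supports of the $\psi_j$: the sum $\sum_j\rho_j|\psi_j|$ is bounded, and $(1/\rho_j)\in\ell^q$.

The analysis of randomly shifted lattice rules for (1.1) goes back to Graham et al. [10], whose component-by-component (CBC) construction uses product-and-order-dependent weights. Kazashi [12, Theorem 4.4] showed that the condition of [1] permits the cheaper product weights. He obtained the rate $1-\delta$, for any $\delta>0$, when $q\le2/3$, and the rate $1/q-1/2$ when $2/3<q\le1$. Herrmann and Schwab [11] found these rates independently, and also obtained $1/4+1/(2q)-\delta$ for $2/3<q<2$. A decay like $j^{-3/2}$, which corresponds to $q=2/3$, is also the threshold for the rate $\approx1$ in the recent analysis of scrambled nets by Pan et al. [16].

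Higher rates are known for rules with unequal weights. Chen [4] analysed Gauss–Hermite sparse grids under the same condition. Dũng [6] proved the rate $2/q-1/2$ for such grids, using the cancellation of odd terms that Zech and Schwab [18] had exploited for bounded parameters; see also [7]. Bartel and Dũng [2] proved the rate $1/q$ for $L^2$-recovery when $q<2$. Using their approximation as a control variate gives the rate $1/q+1/2$ for integration.

This paper makes three contributions. First, we improve the rates of [11, 12] for lattice rules, keeping product weights and the construction cost $O(sn\log n)$. Second, we construct a randomised rule with rate $2/q+1/2$ for every $q\in(0,\infty)$. Third, we prove lower bounds for the PDE itself. The table summarises the results, omitting arbitrarily small losses in the first two rows.

| Rule | Earlier rate | Rate proved here | Optimality proved here |
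|---|---|---|---|
| Lattice, fixed generating vector | $\min\{1,\frac14+\frac1{2q}\}$, $q<2$ | $\min\{1,\frac1q\}$ | among equal-weight rules, $q\le1$ |
| Lattice, random generating vector | as above | $\min\{1,\frac12+\frac1q\}$ | among equal-weight rules, $q\le2$ |
| Gauss–Hermite sparse grid | $\frac2q-\frac12$ | $\frac2q$ | not claimed |
| Randomised, real weights | $\max\{\frac2q-\frac12,\frac1q+\frac12\}$ | $\frac2q+\frac12$ | among all quadrature rules, all $q$ |

The optimal rate of equal-weight rules for $q>2$ remains open.

The gains come from avoiding term-by-term estimates. For lattice rules we bound the sum of all squared mixed derivatives at once. For sparse grids we represent the whole error as an integral against one small measure on a complex domain. Sampling from this measure then gives a further half order.

Section 2 fixes the setting, and Section 3 contains the regularity estimates. Section 4 treats lattice rules, and Section 5 treats rules with general weights. The lower bounds are in Section 6. Section 7 applies the results to a wavelet model, and Section 8 concludes.

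## 2 Setting

Let $\mu$ be the standard normal law, with density $\phi$ and distribution function $\Phi$. For $\boldsymbol y\in\mathbb R^s$, let $u^s(\cdot,\boldsymbol y)$ solve (1.3) with $y_j=0$ for $j>s$. Put
$$F(\boldsymbol y):=\mathcal G(u^s(\cdot,\boldsymbol y)),\qquad I_s(F):=\int_{\mathbb R^s}F\,\mathrm d\mu^{\otimes s},\qquad M:=\frac{\|f\|_{V'}\|\mathcal G\|_{V'}}{\min_{\overline D}a_0}.$$
Our upper bounds are uniform in $s$. For the truncation error we refer to [11, 12].

A *randomised rule with $n$ points* has the form $Q(F)=\sum_{i=1}^nw_iF(\boldsymbol y^{(i)})$, where the weights $w_i\in\mathbb R$ and the nodes $\boldsymbol y^{(i)}\in\mathbb R^s$ are random and do not depend on $f$ or $\mathcal G$. It is an *equal-weight rule* if every $w_i$ equals $1/n$. Its error is
$$e(Q;F):=\big(\mathbb E|I_s(F)-Q(F)|^2\big)^{1/2}.$$
The randomly shifted lattice rule with generating vector $\boldsymbol z\in\mathbb Z^s$ is the equal-weight rule
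$$\mathcal Q_{s,n}(F):=\frac1n\sum_{i=1}^nF\Big(\Phi^{-1}\Big(\operatorname{frac}\Big(\frac{i\boldsymbol z}n+\boldsymbol\Delta\Big)\Big)\Big),$$
where $\boldsymbol\Delta$ is uniform on $[0,1]^s$ and independent of $\boldsymbol z$, and $\Phi^{-1}$ and $\operatorname{frac}$ act componentwise.

**Assumption A.** There are $q,B\in(0,\infty)$ and positive numbers $\rho_j$ such that
$$\sup_{x\in D}\sum_{j\ge1}\rho_j|\psi_j(x)|\le1,\tag{a1}$$
$$\sum_{j\ge1}\rho_j^{-q}\le B.\tag{a2}$$

Any finite bound in (a1) can be reduced to $1$ by scaling $(\rho_j)$. Thus the hypothesis of [12, Theorem 4.4] is the case $q\le1$.

Assumption A is in force in Sections 3–5. There, $C$ denotes constants that depend only on $q$, $B$ and any parameters shown as subscripts. We often use the consequences $\rho_j\ge B^{-1/q}$ and $\prod_j(1+C\rho_j^{-q})\le \mathrm e^{CB}$.

## 3 Bounds on mixed derivatives

The upper bounds use only one property of the PDE, a holomorphic extension of the kind studied in [7]. Define
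$$S_j:=\{\xi\in\mathbb C:|\operatorname{Im}\xi|\le\rho_j\},\qquad \omega_j(\xi):=\exp\big((|\operatorname{Re}\xi|/\rho_j-1)_+\big),\qquad r_j:=\rho_j/8,$$
and let $S:=\prod_{j\le s}S_j$ and $\omega(\boldsymbol\xi):=\prod_{j\le s}\omega_j(\xi_j)$. For real $y$ and $\theta$ we have
$$\omega_j(y+r_j\mathrm e^{\mathrm i\theta})\le \mathrm e^{|y|/\rho_j},\qquad\text{and}\qquad\omega_j(y+r_j\mathrm e^{\mathrm i\theta})=1\ \text{ if }|y|\le7r_j.\tag{3.1}$$

**Lemma 3.1.** *The function $F$ extends holomorphically to a neighbourhood of $S$, and for $\boldsymbol\xi\in S$,*
$$|F(\boldsymbol\xi)|\le2M\exp\Big(\max_{j\le s}\frac{|\operatorname{Re}\xi_j|}{\rho_j}\Big)\le2\mathrm eM\,\omega(\boldsymbol\xi).\tag{3.2}$$

*Proof.* Let $\boldsymbol\xi\in S$. By (a1), $|\operatorname{Im}T(x,\boldsymbol\xi)|\le1$ and $|\operatorname{Re}T(x,\boldsymbol\xi)|\le\max_j|\operatorname{Re}\xi_j|/\rho_j$. Since $\cos1>1/2$, we have $\operatorname{Re}a\ge\frac12a_0\mathrm e^{\operatorname{Re}T}$. By the complex Lax–Milgram lemma, the operator $V\to V'$ defined by (1.3) is invertible and the first inequality holds. The operator is an entire function of $\boldsymbol\xi$, so its inverse is holomorphic near $S$. The second inequality follows from the definition of $\omega$. ∎

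Fix $\varepsilon\in(0,1)$, and let $Y_j\sim\mathcal N(0,1)$ and $H_j\sim\mathcal N(0,1/\varepsilon)$ all be independent. For $\mathfrak u\subseteq\{1,\dots,s\}$, let $\partial_{\mathfrak u}$ be the mixed first derivative in the variables indexed by $\mathfrak u$. Set
$$c_{\mathfrak u}:=\Big(\prod_{j\in\mathfrak u}\frac{r_j^2}3\Big)\,\mathbb E\big|\partial_{\mathfrak u}F(\boldsymbol H_{\mathfrak u},\boldsymbol Y_{-\mathfrak u})\big|^2,$$
where the $j$th argument of $F$ is $H_j$ if $j\in\mathfrak u$ and $Y_j$ otherwise.

Bounds on sums of squared derivatives at a common point appear in [1] and [12, Proposition 3.1]. In the next result, the law of the point depends on $\mathfrak u$.

**Proposition 3.2.** *We have $\sum_{\mathfrak u}c_{\mathfrak u}\le C_\varepsilon M^2$.*

*Proof.* Let $g$ be holomorphic near $S_j$. For real $y$ put
$$N_g(y):=\frac1{2\pi}\int_0^{2\pi}|g(y+r_j\mathrm e^{\mathrm i\theta})|^2\,\mathrm d\theta=\sum_{k\ge0}r_j^{2k}\Big|\frac{g^{(k)}(y)}{k!}\Big|^2.$$
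Suppose $|h-y|\le r_j/2$. Expand $g'$ about $y$ and apply the Cauchy–Schwarz inequality. Since $\sum_{k\ge1}k^24^{1-k}=80/27<3$, we get
$$r_j^2|g'(h)|^2\le3\big(N_g(y)-|g(y)|^2\big).$$
For all real $h$ and $y$, we also have $r_j^2|g'(h)|^2\le N_g(h)$ and $|g(y)|^2\le N_g(y)$. Hence
$$\mathbb E|g(Y_j)|^2+\frac{r_j^2}3\mathbb E|g'(H_j)|^2\le\mathbb E\big[N_g(Y_j)+\mathbf 1_{\{|H_j-Y_j|>r_j/2\}}N_g(H_j)\big]=:\int|g|^2\,\mathrm d\nu_j,\tag{3.3}$$
where $\nu_j$ is the corresponding mixture of uniform measures on circles. By (3.1),
$$\int\omega_j^2\,\mathrm d\nu_j\le1+\mathbb E\big[\mathbf 1_{\{|Y_j|>7r_j\}}\mathrm e^{2|Y_j|/\rho_j}\big]+\mathbb E\big[\mathbf 1_{\{|H_j-Y_j|>r_j/2\}}\mathrm e^{2|H_j|/\rho_j}\big]\le1+C_\varepsilon\rho_j^{-q}.$$
The last step uses the Cauchy–Schwarz inequality and the fact that both events have probability at most $C_\varepsilon\rho_j^{-2q}$.

Apply (3.3) in each variable in turn, using Tonelli's theorem. Together with (3.2), this gives
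$$\sum_{\mathfrak u}c_{\mathfrak u}\le\int|F|^2\,\mathrm d(\nu_1\otimes\dots\otimes\nu_s)\le4\mathrm e^2M^2\prod_{j\le s}(1+C_\varepsilon\rho_j^{-q})\le C_\varepsilon M^2.\qquad∎$$

## 4 QMC integration error with product weights

Let $\widehat F(\boldsymbol k)$ be the Fourier coefficients of $F\circ\Phi^{-1}\in L^2([0,1]^s)$, and let
$$\mathcal L_{\boldsymbol z}:=\{\boldsymbol k\in\mathbb Z^s\setminus\{\boldsymbol0\}:\boldsymbol k\cdot\boldsymbol z\equiv0\bmod n\}.$$
Parseval's identity in the shift gives
$$\mathbb E^{\boldsymbol\Delta}|I_s(F)-\mathcal Q_{s,n}(F)|^2=\sum_{\boldsymbol k\in\mathcal L_{\boldsymbol z}}|\widehat F(\boldsymbol k)|^2.\tag{4.1}$$

**Lemma 4.1.** *If $\boldsymbol k\in\mathbb Z^s$ has support $\mathfrak u$, then*
$$|\widehat F(\boldsymbol k)|^2\le c_{\mathfrak u}\prod_{j\in\mathfrak u}\frac{384\pi}{\varepsilon\rho_j^2}\,|k_j|^{-2+2\varepsilon}.$$

*Proof.* For $k\ne0$ let $\chi_k(y):=(\mathrm e^{-2\pi\mathrm ik\Phi(y)}-1)/(2\pi\mathrm ik)$. Then $\chi_k'=-\mathrm e^{-2\pi\mathrm ik\Phi}\phi$, and
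$$|\chi_k(y)|\le\min\{|k|^{-1},\Phi(-|y|)\}\le|k|^{-1+\varepsilon}\mathrm e^{-\varepsilon y^2/2}.$$
By (3.2) and Cauchy's estimates, the derivatives of $F$ grow at most exponentially on $\mathbb R^s$. We may therefore integrate by parts to obtain
$$\widehat F(\boldsymbol k)=\int_{\mathbb R^s}\partial_{\mathfrak u}F(\boldsymbol y)\prod_{j\in\mathfrak u}\chi_{k_j}(y_j)\prod_{j\notin\mathfrak u}\phi(y_j)\,\mathrm d\boldsymbol y.$$
The function $\mathrm e^{-\varepsilon y^2/2}$ is $\sqrt{2\pi/\varepsilon}$ times the density of $H_j$. The claim follows from Jensen's inequality and $3/r_j^2=192/\rho_j^2$. ∎

Random lattices are known to gain half an order in Korobov spaces; see Kritzer et al. [14], who build on work of Bakhvalov. We use the randomised CBC construction of Dick et al. [5], with $n$ held fixed.

Let $n$ be an odd prime and let $\gamma_j>0$ be product weights. Put
$$\Gamma(\boldsymbol k):=\prod_{j:k_j\neq0}\gamma_j|k_j|^{-2}.$$
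Let $E_j$ be the sum of $\Gamma(\boldsymbol k)$ over those $\boldsymbol k\in\mathcal L_{\boldsymbol z}$ whose last non-zero entry is the $j$th. It depends only on $z_1,\dots,z_j$.

**Construction.** For $j=1,\dots,s$, order the candidates $z_j\in\{1,\dots,n-1\}$ by increasing $E_j$, and draw $z_j$ uniformly from the first $(n-1)/2$.

This is the usual CBC criterion, so the fast algorithm of [15] carries out the construction in $O(sn\log n)$ operations. The deterministic CBC vector, which minimises $E_j$ at each step, is one of the possible outcomes. We include the standard averaging argument for completeness.

**Lemma 4.2.** *For $\boldsymbol k\notin n\mathbb Z^s$ we have $\mathbb P(\boldsymbol k\in\mathcal L_{\boldsymbol z})\le2/(n-1)$. Moreover, for every outcome $\boldsymbol z$ and every $\lambda\in(1/2,1]$,*
$$\Big(\sum_{\boldsymbol k\in\mathcal L_{\boldsymbol z}}\Gamma(\boldsymbol k)\Big)^\lambda\le\frac4{n-1}\prod_{j\le s}\big(1+2\zeta(2\lambda)\gamma_j^\lambda\big),$$
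*where $\zeta$ is the Riemann zeta function.*

*Proof.* Let $j$ be the last index with $n\nmid k_j$. Given $z_1,\dots,z_{j-1}$, at most one candidate $z_j$ solves $\boldsymbol k\cdot\boldsymbol z\equiv0$. This proves the first claim.

Put $x_j:=2\zeta(2\lambda)\gamma_j^\lambda$. Use the subadditivity of $t\mapsto t^\lambda$, and treat the cases $n\nmid k_j$ and $n\mid k_j$ separately. This shows that the mean of $E_j^\lambda$ over all candidates is at most
$$\Big(\frac1{n-1}+n^{-2\lambda}\Big)x_j\prod_{i<j}(1+x_i)\le\frac2{n-1}\,x_j\prod_{i<j}(1+x_i).$$
For a candidate in the first half, $E_j^\lambda$ is at most twice this mean. Summing over $j$ and using subadditivity again proves the second claim. ∎

We now choose the weights. Let $p\ge q$ with $p>1$. Choose $\lambda\in(1/2,1]$ and $\varepsilon\in(0,1)$ so that $\alpha:=2\lambda/p$ satisfies
$$\alpha+2\varepsilon<1,\qquad\text{and in addition}\quad2\alpha+2\varepsilon<1\ \text{ if }p>2.$$
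This is possible with $\lambda$ close to $1/2$ and $\varepsilon$ small, depending only on $p$.

Put $\sigma:=2-2\varepsilon-2\alpha$. Then $\sigma/(1-\alpha)>1$, and $\sigma>1$ if $p>2$. Let $Z:=2\zeta(\sigma)$ if $p>2$, and $Z:=2\zeta(\sigma/(1-\alpha))$ otherwise. Define
$$\gamma_j:=\Big(\frac{384\pi Z}{\varepsilon\rho_j^2}\Big)^{1/\alpha}.\tag{4.2}$$

**Theorem 4.3.** *Suppose Assumption A holds, and let $p\ge q$ with $p>1$. Let $n$ be an odd prime, and construct $\boldsymbol z$ with the product weights (4.2).*

*(i) For every outcome $\boldsymbol z$, and in particular for the deterministic CBC vector,*
$$\big(\mathbb E^{\boldsymbol\Delta}|I_s(F)-\mathcal Q_{s,n}(F)|^2\big)^{1/2}\le C_pM\,n^{-1/p}.$$

*(ii) If $p>2$, then, with the expectation taken over both $\boldsymbol z$ and $\boldsymbol\Delta$,*
$$e(\mathcal Q_{s,n};F)\le C_pM\,n^{-1/2-1/p}.$$

*In particular, (i) gives the rate $1-\delta$ for $q\le1$. Part (ii) gives the rate $1-\delta$ for $q\le2$, and the rate $1/2+1/q$ for $q>2$.*

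*Proof.* We have $\gamma_j^\lambda=C_p\rho_j^{-p}$ and $\sum_j\rho_j^{-p}\le B^{p/q}$. Since $\alpha/\lambda=2/p$, Lemma 4.2 gives
$$\Big(\sum_{\boldsymbol k\in\mathcal L_{\boldsymbol z}}\Gamma(\boldsymbol k)\Big)^\alpha\le C_pn^{-2/p}.\tag{4.3}$$
With the weights (4.2), Lemma 4.1 reads
$$|\widehat F(\boldsymbol k)|^2\le c_{\mathfrak u}\,\Gamma(\boldsymbol k)^\alpha\prod_{j\in\mathfrak u}\frac{|k_j|^{-\sigma}}Z,\qquad\mathfrak u=\operatorname{supp}\boldsymbol k.\tag{4.4}$$

Fix $\mathfrak u\ne\emptyset$, and let $\Sigma_{\mathfrak u}$ be the part of the sum (4.1) with $\operatorname{supp}\boldsymbol k=\mathfrak u$. Hölder's inequality with exponents $1/\alpha$ and $1/(1-\alpha)$ yields
$$\Sigma_{\mathfrak u}\le C_pn^{-2/p}c_{\mathfrak u}\bigg(\frac{[2\zeta(\sigma/(1-\alpha))]^{1-\alpha}}Z\bigg)^{|\mathfrak u|}\le C_pn^{-2/p}c_{\mathfrak u}.$$
Summing over $\mathfrak u$ and using Proposition 3.2 proves (i).

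Now let $p>2$. By (4.3), $\Gamma(\boldsymbol k)^\alpha\le C_pn^{-2/p}$ for every $\boldsymbol k\in\mathcal L_{\boldsymbol z}$. The product over $j\in\mathfrak u$ in (4.4) is a probability distribution on the vectors with support $\mathfrak u$. It gives $n\mathbb Z^s$ probability $n^{-\sigma|\mathfrak u|}\le1/n$. The first claim of Lemma 4.2 therefore gives
$$\mathbb E^{\boldsymbol z}\,\Sigma_{\mathfrak u}\le C_pn^{-2/p}c_{\mathfrak u}\Big(\frac2{n-1}+\frac1n\Big).$$
Summing over $\mathfrak u$ proves (ii). ∎

## 5 Integration error with general quadrature weights

### 5.1 Representation by measures

Let $\mathcal A_j$ be the space of functions $g$ that are holomorphic near $S_j$ and for which $g/\omega_j$ is bounded on $S_j$. We say that a linear functional $\Lambda$ on $\mathcal A_j$ has *mass at most $c$* if there is a complex Borel measure $\nu$ on $\{|\operatorname{Im}\xi|\le r_j\}$ such that
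$$\Lambda g=\int g\,\mathrm d\nu\quad(g\in\mathcal A_j),\qquad\int\omega_j\,\mathrm d|\nu|\le c.$$
For functionals $\Lambda_j$ with such measures $\nu_j$, put
$$(\Lambda_1\otimes\dots\otimes\Lambda_s)F:=\int F\,\mathrm d(\nu_1\otimes\dots\otimes\nu_s).$$
This does not depend on the choice of the measures. Indeed, by Lemma 3.1, $F$ lies in $\mathcal A_j$ as a function of $\xi_j$, so Fubini's theorem lets us replace the measures one at a time.

Let $U_m$ be the $(m+1)$-point Gauss–Hermite rule for $\mu$, so that $U_0g=g(0)$. Put $\mathcal D_0:=U_0$, and $\mathcal D_m:=U_m-U_{m-1}$ for $m\ge1$. Then $\mathcal D_m$ uses at most $2m+1$ nodes and annihilates polynomials of degree less than $2m$.

**Lemma 5.1.** *For $g\in\mathcal A_j$ we have $\sum_m\mathcal D_mg=\int g\,\mathrm d\mu$. For integers $m\ge R\ge1$, the functional $\mathcal D_m$ has mass at most $C_R\,\rho_j^{-2R}m^{1/2-R}$.*

*Proof.* Let $h_k$ be the Hermite polynomials, orthonormal in $L^2(\mu)$. Cramér's inequality [8, p. 208] states that $|h_k(y)|\le1.09\,\mathrm e^{y^2/4}$ for all $k$ and all real $y$. The rule $U_m$ has positive weights, and the Gauss remainder formula gives $U_m(y^{2l})\le\int y^{2l}\,\mathrm d\mu$ for every $l$. Hence, as in [4],
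$$|U_mh_k|\le1.09\int \mathrm e^{y^2/4}\,\mathrm d\mu=1.09\sqrt2<2.$$

Integration by parts shows that the Hermite coefficients of $g$ satisfy
$$g_k=\sqrt{\frac{(k-2R)!}{k!}}\int g^{(2R)}h_{k-2R}\,\mathrm d\mu\qquad(k\ge2R).$$
Since $R$ is arbitrary, they decay faster than any power of $k$. So $\sum_kg_kh_k$ converges to $g$ locally uniformly on $\mathbb R$, and $|U_mg-g_0|\le2\sum_{k\ge2m+2}|g_k|\to0$. This is the first claim.

For $m\ge R$ we obtain $\mathcal D_mg=\int g^{(2R)}J_m\,\mathrm d\mu$, where
$$J_m:=\sum_{k\ge2m}(\mathcal D_mh_k)\sqrt{\frac{(k-2R)!}{k!}}\,h_{k-2R},\qquad\|J_m\|_{L^2(\mu)}^2\le C_R\,m^{1-2R}.$$
Cauchy's formula turns this into
$$\mathcal D_mg=\frac{(2R)!}{2\pi r_j^{2R}}\int_{\mathbb R}\int_0^{2\pi}g(y+r_j\mathrm e^{\mathrm i\theta})\,\mathrm e^{-2R\mathrm i\theta}J_m(y)\,\mathrm d\theta\,\mathrm d\mu(y).$$
By (3.1) and the Cauchy–Schwarz inequality, the mass is at most $(2R)!\,r_j^{-2R}\|J_m\|_{L^2(\mu)}\|\mathrm e^{|y|/\rho_j}\|_{L^2(\mu)}$. The last norm is bounded because $\rho_j\ge B^{-1/q}$. ∎

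Put $\tau:=2^{2/q}$, and fix an integer $R=R(q)$ with $R\ge1+q/2$ and $R>3/2+6/q$. Let $y_*$ be the largest modulus of a node of $U_0,\dots,U_{R-1}$. Define $\eta=\eta(q)>0$ by
$$256\,\tau R^{1+6/q}y_*^2\,\eta^2=\tfrac12.\tag{5.1}$$
Set $\ell_j(0):=0$. For $m\ge1$, let $\ell_j(m)$ be the least non-negative integer with $2^{\ell_j(m)}\ge(\eta\rho_j)^qm^3$. Then
$$\tau^{\ell_j(m)}\le\tau\max\{1,\eta\rho_j\}^2m^{6/q}\qquad(m\ge1).\tag{5.2}$$

The next proposition is the main step. The triangle inequality would bound the mass only by a constant larger than $1$, whose $s$th power is useless. We show instead that the leading terms together are represented by a probability measure.

**Proposition 5.2.** *For $t\in\mathbb C$ with $|t|\le\tau$, the functional*
$$\Lambda_{j,t}:=\sum_{m\ge0}t^{\ell_j(m)}\mathcal D_m$$
*has mass at most $1+C\rho_j^{-q}$. The representing measure can be chosen to depend continuously on $t$ in total variation.*

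*Proof.* By Lemma 5.1 and (5.2), the masses of the terms with $m\ge R$ sum to at most
$$C\rho_j^{2-2R}\sum_{m\ge R}m^{6/q+1/2-R}\le C\rho_j^{-q}.$$
Let $\Lambda'$ be the sum of the terms with $m<R$. If $\rho_j\le\max\{1/\eta,16y_*\}$, then $\Lambda'$ is a discrete measure of mass at most $C$. This is at most $C\rho_j^{-q}$ after enlarging $C$, and the bound follows.

Suppose now that $\rho_j>\max\{1/\eta,16y_*\}$, so that $y_*/r_j<1/2$. The moments $b_k:=\Lambda'(\xi^k)$ satisfy $b_0=1$ and $b_1=0$. By (5.2),
$$|b_k|\le2\tau R^{1+6/q}\eta^2\rho_j^2\,y_*^k\qquad(k\ge2).$$
Since $\sum_{k\ge2}(y_*/r_j)^k\le128y_*^2/\rho_j^2$, the choice (5.1) gives $\sum_{k\ge2}|b_k|r_j^{-k}\le1/2$. Therefore
$$P(\theta):=\frac1{2\pi}\Big(1+2\operatorname{Re}\sum_{k\ge2}b_kr_j^{-k}\mathrm e^{-\mathrm ik\theta}\Big)$$
is a probability density on $[0,2\pi]$. It satisfies $\int_0^{2\pi}(r_j\mathrm e^{\mathrm i\theta})^kP(\theta)\,\mathrm d\theta=b_k$ for all $k\ge0$.

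The Taylor series of $g\in\mathcal A_j$ at $0$ converges uniformly on the disc $|\xi|\le r_j$, which contains the nodes of $\Lambda'$. Hence
$$\Lambda'g=\int_0^{2\pi}g(r_j\mathrm e^{\mathrm i\theta})P(\theta)\,\mathrm d\theta.$$
Since $\omega_j=1$ on this circle, $\Lambda'$ has mass at most $1$. All the measures used depend continuously on $t$, and the series over $m\ge R$ converges uniformly in $t$. ∎

### 5.2 Sparse-grid error

For $\boldsymbol m\in\mathbb N_0^s$, put $\ell(\boldsymbol m):=\sum_j\ell_j(m_j)$ and $\mathcal D_{\boldsymbol m}:=\mathcal D_{m_1}\otimes\dots\otimes\mathcal D_{m_s}$. For $K\in\mathbb N_0$, consider the Smolyak rule
$$\mathcal U_K:=\sum_{\ell(\boldsymbol m)\le K}\mathcal D_{\boldsymbol m}.$$
We estimate its error through a generating function in one complex variable. This is in the spirit of Bohr's treatment of partial sums of bounded Dirichlet series [3].

**Theorem 5.3.** *Suppose Assumption A holds. The rule $\mathcal U_K$ has at most $C2^K$ nodes. There is a complex measure $\nu_K$ on $\prod_{j\le s}\{|\operatorname{Im}\xi_j|\le r_j\}$, depending only on $s$, $K$, $q$ and $(\rho_j)$, such that*
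$$I_s(F)-\mathcal U_K(F)=\int F\,\mathrm d\nu_K,\qquad\int\omega\,\mathrm d|\nu_K|\le C\,2^{-2K/q}.\tag{5.3}$$
*In particular, $|I_s(F)-\mathcal U_K(F)|\le CM2^{-2K/q}$, so these deterministic rules have rate $2/q$.*

*Proof.* The number of nodes is at most
$$\sum_{\boldsymbol m}2^{K-\ell(\boldsymbol m)}\prod_{j\le s}(2m_j+1)\le2^K\prod_{j\le s}\Big(1+(\eta\rho_j)^{-q}\sum_{m\ge1}\frac{2m+1}{m^3}\Big)\le C2^K.$$

The preceding proof shows that the masses of $\tau^{\ell_j(m)}\mathcal D_m$ are summable in $m$. So, for fixed $s$, the power series
$$\Psi(t):=(\Lambda_{1,t}\otimes\dots\otimes\Lambda_{s,t})F=\sum_{\boldsymbol m}t^{\ell(\boldsymbol m)}\mathcal D_{\boldsymbol m}F$$
converges absolutely for $|t|\le\tau$. By Lemma 5.1, $\Psi(1)=I_s(F)$. The sum of the coefficients of $\Psi$ up to degree $K$ is $\mathcal U_K(F)$. Summing Cauchy's formula over the remaining coefficients gives
$$I_s(F)-\mathcal U_K(F)=\frac1{2\pi\mathrm i}\oint_{|t|=\tau}\frac{\Psi(t)}{t^{K+1}(t-1)}\,\mathrm dt.$$

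Let $\nu^t$ be the product of the measures from Proposition 5.2. Then $\Psi(t)=\int F\,\mathrm d\nu^t$, and
$$\int\omega\,\mathrm d|\nu^t|\le\prod_{j\le s}(1+C\rho_j^{-q})\le \mathrm e^{CB}.$$
Define $\nu_K$ by the same contour integral, with $\nu^t$ in place of $\Psi(t)$. Then $\int\omega\,\mathrm d|\nu_K|\le \mathrm e^{CB}\tau^{-K}/(\tau-1)$, which proves (5.3). The last claim follows from (3.2). ∎

### 5.3 Sampling the error

We now apply Monte Carlo to the integral in (5.3). Its samples are complex points. We return to real nodes by polynomial extrapolation, organised as a multilevel estimator (see [9]) so that no logarithm is lost.

**Theorem 5.4.** *Suppose Assumption A holds, with any $q\in(0,\infty)$. For all $s,n\in\mathbb N$, there is a randomised rule $Q$ with $n$ points, depending only on $s$, $n$, $q$, $B$ and $(\rho_j)$, such that*
$$e(Q;F)\le CM\,n^{-2/q-1/2}.$$
*The constant $C$ depends only on $q$ and $B$.*

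*Proof.* Fix $K\in\mathbb N_0$ and let $\kappa:=\int\omega\,\mathrm d|\nu_K|\le C2^{-2K/q}$. If $\kappa=0$, then $\mathcal U_K$ is exact and needs no correction, so assume $\kappa>0$.

Draw $\boldsymbol\Xi=\boldsymbol X+\mathrm i\boldsymbol X'$, with $\boldsymbol X$ and $\boldsymbol X'$ real, from the probability measure $\kappa^{-1}\omega\,\mathrm d|\nu_K|$. Set
$$W:=\frac\kappa{\omega(\boldsymbol\Xi)}\,\frac{\mathrm d\nu_K}{\mathrm d|\nu_K|}(\boldsymbol\Xi),\qquad g(t):=W\,F(\boldsymbol X+t\boldsymbol X').$$
By (5.3), $\mathbb E\,g(\mathrm i)=I_s(F)-\mathcal U_K(F)$, which is real. For $|t|\le8$ we have $|tX_j'|\le\rho_j$. Lemma 3.1 shows that $g$ is holomorphic near this disc, and that on the disc
$$|g(t)|\le2M|W|\exp\Big(1+\max_j\frac{|X_j|}{\rho_j}\Big)\le2\mathrm e^2M\kappa.$$

Let $\Pi_l$ be the polynomial of degree less than $l$ that interpolates $g$ at $1,\frac12,\dots,\frac1l$, and let $\Pi_0:=0$. Hermite's remainder formula gives
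$$|g(\mathrm i)-\Pi_l(\mathrm i)|=\bigg|\frac1{2\pi\mathrm i}\oint_{|t|=8}\frac{g(t)}{t-\mathrm i}\prod_{k=1}^l\frac{\mathrm i-1/k}{t-1/k}\,\mathrm dt\bigg|\le CM\kappa\Big(\frac{\sqrt2}7\Big)^l\le CM\kappa\,4^{-l}.\tag{5.4}$$
The random variable $d_l:=\operatorname{Re}\big(\Pi_l(\mathrm i)-\Pi_{l-1}(\mathrm i)\big)$ is a real linear combination of $l$ values of $F$ at real points. Neither its coefficients nor its nodes depend on $F$. By (5.4), $|d_l|\le CM\kappa4^{-l}$.

For $1\le l\le K$, let $\bar d_l$ be the average of $2^{K-l}$ copies of $d_l$, with all copies at all levels independent. Define
$$Q(F):=\mathcal U_K(F)+\sum_{l=1}^K\bar d_l.$$
This rule has at most $C2^K+\sum_ll\,2^{K-l}\le C_02^K$ nodes, where $C_0$ depends only on $q$ and $B$. Its bias is $\mathbb E\operatorname{Re}(\Pi_K(\mathrm i)-g(\mathrm i))$, which is bounded by (5.4). Adding the squared bias and the variance, we get
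$$e(Q;F)^2\le CM^2\kappa^2\Big(16^{-K}+\sum_{l=1}^K16^{-l}2^{l-K}\Big)\le CM^2\,2^{-4K/q-K}.$$

If $n\ge C_0$, take the largest $K$ with $C_02^K\le n$, and pad the rule with zero weights. If $n<C_0$, take $Q=0$, since $|I_s(F)|^2\le c_\emptyset\le CM^2$ by Proposition 3.2. ∎

## 6 Lower bounds

Fix the domain $D$ and any positive sequence $(\rho_j)$. We construct one coefficient satisfying (a1) for which the lower bounds hold. They therefore apply even to rules designed for that coefficient.

Choose disjoint closed cubes $D_1,D_2\subset D$. In $D_1$, choose pairwise disjoint open balls $O_{i,j,\boldsymbol\sigma}$, indexed by $i,j\in\mathbb N$ and $\boldsymbol\sigma\in\{\pm1\}^2$. Define $(\psi_k)$ by
$$T(x,\boldsymbol y):=\begin{cases}\dfrac{\sigma_1y_i}{2\rho_i}+\dfrac{\sigma_2y_j}{2\rho_j},&x\in O_{i,j,\boldsymbol\sigma},\\[2mm] y_1/\rho_1,&x\in D_2,\\ 0,&\text{otherwise.}\end{cases}$$
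Then (a1) holds. Let $a_0:=1$. Let $a_*\ge0$ be a continuous function that vanishes on $D_1$ and, on $D_2\cong[0,1]^d$, equals the Cantor function of the first coordinate. For every dyadic rational $A\in(0,1)$, there is then a ball in $D_2$ on which $a_*=A$. For this coefficient, put
$$e^*(Q):=\sup\{e(Q;F):\|f\|_{V'}\le1,\ \|\mathcal G\|_{V'}\le1\}.$$

**Lemma 6.1.** *For $i,j\le s$, $\boldsymbol\sigma\in\{\pm1\}^2$ and $A\in(0,1]$, the functions*
$$g(\boldsymbol y)=\exp\Big(-\frac{\sigma_1y_i}{2\rho_i}-\frac{\sigma_2y_j}{2\rho_j}\Big)\qquad\text{and}\qquad g(\boldsymbol y)=\frac1{A+\mathrm e^{y_1/\rho_1}}$$
*satisfy $e(Q;g)\le e^*(Q)$ for every randomised rule $Q$.*

*Proof.* Let $O$ be a ball on which $a(x,\boldsymbol y)=\bar a(\boldsymbol y)$ does not depend on $x$. Take $v\in C_c^\infty(O)$ with $\|v\|_V=1$, and let $f=\mathcal G=(v,\cdot)_V$. Then $u^s=v/\bar a(\boldsymbol y)$, so $F=1/\bar a$. This gives the first family, and the second for dyadic $A<1$. Fatou's lemma extends the bound to all $A\in(0,1]$. ∎

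Below we use that $e(Q;\cdot)$ is a seminorm. The first bound is a mean-square version of the classical rank argument for cubature formulas; compare [17].

**Theorem 6.2.** *If $s\ge2n$, then every randomised rule $Q$ with $n$ points satisfies*
$$e^*(Q)\ge\frac{\sqrt n}{4\sum_{j\le2n}\rho_j^2}.$$
*Consequently, for all $q$, $B$ and $n$, there is a coefficient satisfying Assumption A for which every such rule has*
$$e^*(Q)\ge\tfrac18(B/4)^{2/q}\,n^{-2/q-1/2}.$$

*Proof.* Put $g_j(\boldsymbol y):=\sinh(y_j/(2\rho_j))$ and $v_j:=I_s(g_j^2)^{1/2}\ge1/(2\rho_j)$. Then $I_s(g_ig_j)=v_iv_j\delta_{ij}$. For all $i,j\le2n$, including $i=j$,
$$g_ig_j=\frac14\sum_{\boldsymbol\sigma}\sigma_1\sigma_2\exp\Big(-\frac{\sigma_1y_i}{2\rho_i}-\frac{\sigma_2y_j}{2\rho_j}\Big).$$
Hence $e(Q;g_ig_j)\le e^*(Q)$ by Lemma 6.1.

For every realisation of $Q$, the $2n\times2n$ matrix $G:=\big(Q(g_ig_j)/(v_iv_j)\big)_{i,j}$ has rank at most $n$. Thus $\mathrm{Id}-G$ acts as the identity on a subspace of dimension at least $n$, and its squared Frobenius norm is at least $n$. Taking expectations,
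$$n\le\sum_{i,j\le2n}\frac{e(Q;g_ig_j)^2}{v_i^2v_j^2}\le e^*(Q)^2\Big(4\sum_{j\le2n}\rho_j^2\Big)^2.$$
For the second claim, take $\rho_j=(4n/B)^{1/q}$ for $j\le2n$, and choose the remaining $\rho_j$ so that $\sum_{j>2n}\rho_j^{-q}\le B/2$. ∎

Theorem 5.4 is therefore sharp up to the constant. The exponent is also sharp for a coefficient that does not depend on $n$. Indeed, the sequence $\rho_j=(j\ln^2(j+1))^{1/q}$ gives the lower bound $c\,n^{-2/q-1/2}(\ln(2n+1))^{-4/q}$, with $c=c(q)>0$.

For equal weights there is a second obstruction. It comes from the Gaussian tail and involves only one variable.

**Theorem 6.3.** *There are $c$ and $n_0$, depending only on $\rho_1$, with the following property. For all $s\ge1$ and $n\ge n_0$, every randomised equal-weight rule $Q$ with $n$ points satisfies*
$$e^*(Q)\ge n^{-1}\exp\big(-c(\ln n)^{3/4}\big).$$

*Proof.* Put $N:=\ln n$, $L:=\lceil N^{3/4}\rceil$ and $h:=2\rho_1N^{1/4}$. For $t\ge0$, let $A_l:=(l/L)\mathrm e^{-t/\rho_1}$ and
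$$g_t(\boldsymbol y):=\prod_{l=1}^L\frac{A_l}{A_l+\mathrm e^{y_1/\rho_1}}=\sum_{l=1}^L(-1)^{l-1}\binom Ll\frac{A_l}{A_l+\mathrm e^{y_1/\rho_1}}.$$
The second expression is the partial fraction decomposition of the first. Since $A_l\le1$, Lemma 6.1 gives
$$e(Q;g_t)\le2^Le^*(Q).\tag{6.1}$$
The product form shows that $0\le g_t\le1$, and that
$$g_t\ge\binom{2L}L^{-1}\ge4^{-L}\ \text{ if }y_1\le-t,\qquad g_t\le \mathrm e^{-Lh/\rho_1}\le n^{-2}\ \text{ if }y_1\ge-t+h.$$

Now fix $t:=\sqrt{2N}+2N^{1/4}+h$. For large $n$, the Gaussian tail bounds give
$$I_s(g_t)\le\Phi(-t+h)+n^{-2}\le n^{-1}\mathrm e^{-2\sqrt2N^{3/4}}+n^{-2}\le\frac{4^{-L}}{2n}$$
and
$$I_s(g_{t+h})\ge4^{-L}\Phi(-t-h)\ge n^{-1}\mathrm e^{-c_1N^{3/4}}\ge2n^{-2},$$
where $c_1$ depends only on $\rho_1$.

If some node has first coordinate at most $-t$, then $Q(g_t)\ge4^{-L}/n$. The error on $g_t$ is then at least $4^{-L}/(2n)$. If there is no such node, then $Q(g_{t+h})\le n^{-2}$. The error on $g_{t+h}$ is then at least $\frac12n^{-1}\mathrm e^{-c_1N^{3/4}}$.

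One of these two events has probability at least $1/2$. Applying (6.1) to the corresponding function completes the proof. ∎

*Remark 1.* Theorem 6.3 shows that the exponent $1$ in Theorem 4.3 cannot be raised, however small $q$ is. This is consistent with the higher-order QMC methods of Kazashi et al. [13], because their change of variables produces unequal weights on $\mathbb R^s$.

## 7 Application to a wavelet stochastic model

Consider a system $(\psi_{\ell,k})$ arranged in levels $\ell\ge0$. Suppose that level $\ell$ contains $O(2^{\ell d})$ functions, of which only a bounded number are non-zero at any one point. Suppose also that
$$\sup_{x\in D}|\psi_{\ell,k}(x)|=O(2^{-\beta d\ell/2})\qquad\text{for some }\beta>0.$$
The model of [12, Section 5] has these properties, with $\beta=\beta_1-\beta_0$ in the notation used there.

**Theorem 7.1.** *Let $\delta>0$. For this model, with suitable $(\rho_j)$, $q$ and $p$, the lattice rule of Theorem 4.3(ii) has rate $\min\{1,(\beta+1)/2\}-\delta$. The rule of Theorem 5.4 has rate $\beta+1/2-\delta$.*

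*Proof.* Let $q>2/\beta$. As in [12], take $\rho_{\ell,k}=c2^{\vartheta\ell}$ with $d/q<\vartheta<\beta d/2$. The upper bound on $\vartheta$ and the bounded overlap give (a1) for small $c$. The lower bound on $\vartheta$ gives (a2). Now choose $q$ close to $2/\beta$, and choose $p>\max\{2,q\}$ close to $\max\{2,q\}$. ∎

For comparison, [12, Theorem 5.1] requires $\beta>2$ and yields the rate $\approx1$ for $\beta\ge3$. Here $\beta\ge1$ is enough.

This range includes the Brownian bridge on $(0,1)$ in its Lévy–Ciesielski expansion, for which $d=\beta=1$. In that case Assumption A holds only with $q>2$, outside the ranges of [11, 12]. Theorem 7.1 gives the rate $1-\delta$ for lattice rules with product weights, and $3/2-\delta$ with general quadrature weights.

## 8 Concluding remarks

Under Assumption A, the minimal worst-case error of randomised quadrature has order $n^{-2/q-1/2}$ for every $q\in(0,\infty)$. Among equal-weight rules, the optimal exponent is $1$ for all $q\le2$, and lattice rules with product weights approach it. The upper bounds rest only on Lemma 3.1, so they also hold when $u^s$ is replaced by its Galerkin approximation in a fixed subspace of $V$.

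Some questions are not settled here. For $q>2$, we know only that the optimal equal-weight exponent lies between $1/2+1/q$ and $\min\{1,1/2+2/q\}$. We do not claim that the deterministic rate $2/q$ is optimal for the PDE. The lower bounds concern quadrature rules, and do not cover adaptive or nonlinear estimators such as medians. Finally, Theorem 5.4 counts PDE solves; we have not optimised its constant or analysed the cost of sampling from $\nu_K$.
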